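\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hb}{\hat\beta}

\begin{document}

\title{Monomer correlations on the triangular lattice and the antiferromagnetic Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the monomer-monomer correlation of the dimer model on the triangular lattice, for arbitrary positive weights and arbitrary positions, is an explicit quadratic expression in the order and disorder correlations of an antiferromagnetic Ising model. We evaluate these by Fredholm determinants. This gives the limit of the correlation in every direction and for any even number of monomers. It also gives the leading correction along the lattice directions for all weights, including the isotropic case, and a Painlev\'e III transition to the square lattice.
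\end{abstract}

\section{Introduction}

The subject of this paper is the correlation of monomers in the classical dimer model on the triangular lattice. Let $e_1,e_2,e_3$ be unit vectors with sum zero, let $\Lambda=\Z e_1+\Z e_2$, and give the edges parallel to $e_i$ a weight $a_i>0$. For a finite set $U\subset\Lambda$ of even cardinality let $Z_N(U)$ be the weighted sum over the dimer coverings of the torus $\Lambda/2N\Lambda$ with the vertices of $U$ removed. We study
\[
P(U)=\lim_{N\to\infty}\frac{Z_N(U)}{Z_N(\emptyset)},\qquad P(v)=P(\{0,v\}).
\]
The existence of the limit will be part of the results.

Earlier exact work concerns the weights $(1,1,t)$ and two monomers in adjacent rows, that is, $P^{(mm)}(n)=P(ne_1+e_2)$. Fendley, Moessner and Sondhi \cite{FMS} expressed this function by a determinant and computed it numerically for $t=1$. Basor and Ehrhardt \cite{BE} turned the determinant into a block Toeplitz determinant and proved that
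\begin{equation}\label{BE}
\lim_{n\to\infty}P^{(mm)}(n)=\frac12\sqrt{\frac{t}{2t(2+t^2)+(1+2t^2)\sqrt{2+t^2}}}.
\end{equation}
Basor and Bleher \cite{BB} studied the exponentially small correction for $0<t<1/2$ and $1/2<t<1$. They left the isotropic case $t=1$, where the symbol is singular, as an open problem.

Our main purpose is to compute $P(v)$ exactly, for all weights and all $v$. Put
\begin{gather*}
\rho=\sqrt{a_1^2+a_2^2+a_3^2},\qquad \Sigma=a_1^2a_2^2+a_2^2a_3^2+a_3^2a_1^2,\\
\lambda=(\Sigma+2\rho a_1a_2a_3)^{-1/2},\qquad k^2=\lambda^2(\Sigma-2\rho a_1a_2a_3).
\end{gather*}
Consider the Ising antiferromagnet on $\Lambda$ with weight $\exp(-\sum_{x,i}J_i\sigma_x\sigma_{x+e_i})$, where
\[
\sinh 2J_i=\lambda a_i^2 .
\]
Let $C(x)=\langle\sigma_0\sigma_x\rangle$, and let $D(x)$ be the correlation of two disorder variables at displacement $x$ (see Section \ref{s.mix}). Every $v\neq0$ can be written as $v=x+y$ with $x,y\in\Lambda$ and $y-x\in\{0,\pm e_1,\pm e_2,\pm e_3\}$, uniquely up to order. The main result (Theorem \ref{t.main}) is
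\begin{equation}\label{main}
P(x+y)=\frac{D(x)D(y)-C(x)C(y)}{4\rho}.
\end{equation}
Theorem \ref{t.det} evaluates $C$ and $D$ at every point in terms of one scalar integral operator. There are three consequences.

First, if the points of $U$ are at mutual distances at least $R$, then for fixed $|U|$
\begin{equation}\label{limit}
P(U)=P_\infty^{|U|/2}+O(e^{-cR}),\qquad
P_\infty=\frac12\sqrt{\frac{a_1a_2a_3}{\rho\,(\Sigma+2\rho a_1a_2a_3)}} .
\end{equation}
Formula (\ref{BE}) is the case of two monomers in adjacent rows with weights $(1,1,t)$.

Second, we find the leading correction along the lattice directions for all weights (Theorem \ref{t.row}). For $t=1$, with $\cosh\eta=\sqrt3+1$ and $\cos\vartheta=\sqrt3-1$ ($\eta>0$, $0<\vartheta<\pi/2$), it is
\begin{equation}\label{iso}
P^{(mm)}(n)-P_\infty=\frac{e^{-(n-1/2)\eta}}{2\sqrt3\,\pi n\sin\vartheta}
\Big(2-\sqrt3+(-1)^n\cos\big((n-\tfrac12)\vartheta+\tfrac\pi4\big)+O(n^{-1})\Big).
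\end{equation}
At the other value excluded in \cite{BB}, $t=1/2$, the answer is elementary for every $n$:
\begin{equation}\label{half}
P^{(mm)}(n)=\tfrac16\big(1-(\sqrt3-2)^{n+1}\big).
\end{equation}

Third, when $a_3\to0$ and $|v|$ is of order $1/a_3$, the ratio $P(v)/P_\infty$ has, in every direction, a limit given by a Painlev\'e III function (Theorem \ref{t.scal}).

We treat only positive weights, whereas \cite{BE} also continues the determinant to complex $t$. Away from the lattice directions we give the leading correction as an integral (Proposition \ref{p.exp}) and do not evaluate it by steepest descent.

Identity (\ref{main}) has predecessors. On the square lattice, where monomers were first studied in \cite{FS}, Au-Yang and Perk \cite{AP} expressed the monomer pair correlation through two critical Ising correlations. Dub\'edat \cite{Du} related pairs of Ising models to bipartite dimer models in general. For small $t$, a continuum description by two massive Ising fermions was proposed in \cite{FMS}. What is new here is that the non-bipartite model decouples exactly, on the lattice, at all weights.

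Our method is to cut the lattice into wheels with six spokes and to transform the weight of each wheel. Section \ref{s.mix} collects the mixing properties of the Ising model. Section \ref{s.red} proves (\ref{main}), using a finite identity which is verified in the Appendix. The Ising correlations are computed in Sections \ref{s.basic} and \ref{s.det}, and the asymptotics are derived in Sections \ref{s.fixed} and \ref{s.scal}.

\section{Order and disorder correlations}\label{s.mix}

When the indices $i,j,l$ refer to lattice directions, $(i,j,l)$ is a cyclic permutation of $(1,2,3)$. The imaginary unit is $\ii$, and $c$ denotes positive constants depending on the weights. Since $(\rho a_i+a_ja_l)^2-a_i^4=\lambda^{-2}$, we have
\begin{equation}\label{sc}
s_i:=\sinh2J_i=\lambda a_i^2,\qquad c_i:=\cosh 2J_i=\lambda(\rho a_i+a_ja_l).
\end{equation}

A \emph{signed model} is an Ising model on $\Lambda$ with weight $\exp(-\sum J_{xy}\epsilon_{xy}\sigma_x\sigma_y)$, where $J_{xy}=J_i$ on the bonds parallel to $e_i$ and the signs $\epsilon_{xy}$ are arbitrary. A gauge transformation reverses the spins in a set together with the signs of the bonds leaving that set. It preserves the \emph{bond variables} $\epsilon_{xy}\sigma_x\sigma_y$.

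\begin{lemma}\label{l.mix}
Let $f$ depend on the spins in a finite set $B$, and let the finite set $B'$ contain all points within distance $R$ of $B$. In any signed model, the expectations of $f$ in $B'$ under two boundary conditions differ by $O(|B|\,\|f\|_\infty e^{-cR})$. The constants do not depend on the signs and are locally uniform in the weights.
\end{lemma}

\begin{proof}
We use the comparison argument of Newman \cite{Ne}. Let $\phi$ be the wired random-cluster measure in $B'$ of the ferromagnet with couplings $J_i$. The random-cluster measure of the signed model is $\phi$ conditioned on a decreasing event, namely that all open bonds can be satisfied together with the boundary condition. We can therefore couple the measures for both boundary conditions below $\phi$, revealing one at a time the bonds adjacent to the boundary cluster of the $\phi$-configuration. Off this cluster, the spins have the free boundary distribution in both models. Hence the difference is at most $2\|f\|_\infty\,\phi(B\leftrightarrow\partial B')$.

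The triangular ferromagnet is strictly subcritical when $s_1s_2+s_2s_3+s_3s_1<1$ \cite{Ho,CD}, and here this sum equals $\lambda^2\Sigma<1$. In a subcritical model the wired probability that the center of a ball is connected to its boundary decays exponentially in the radius \cite[Theorem 1.2]{DRT}. Local uniformity follows from monotonicity in the couplings.
\end{proof}

Thus each signed model has a unique Gibbs state. It is invariant under $\sigma\to-\sigma$, is continuous in the weights, and is the limit of the states on boxes and on periodic or antiperiodic tori. Up to an error $O(e^{-cR})$, the expectation of a local function does not depend on the signs at distance more than $R$. Up to the same error, local functions at mutual distances at least $R$ are uncorrelated.

We recall the disorder variables of Kadanoff and Ceva \cite{KC}. Let $F$ be an even set of elementary triangles which are translates of one another. Join them in pairs by dual paths, let $\gamma$ be the set of bonds crossed an odd number of times, and put
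\[
D(F)=\Big\langle\exp\Big(2\sum_{xy\in\gamma}J_{xy}\sigma_x\sigma_y\Big)\Big\rangle>0 .
\]
Let $\langle\cdot\rangle_F$ be the state of the signed model with $\epsilon=-1$ exactly on $\gamma$. A change of the paths is a gauge transformation and does not affect $D(F)$. We write $D(x)=D(\{\tau,\tau+x\})$ and $D(0)=1$. By translation invariance $D(x)=D(-x)$, and by central symmetry $D(x)$ does not depend on whether the triangle $\tau$ points up or down.

\begin{lemma}\label{l.dis}
There is a number $M>0$ such that, for fixed $|F|$, we have $D(F)=M^{|F|}+O(e^{-cR})$ whenever the elements of $F$ are at mutual distances at least $R$.
\end{lemma}

\begin{proof}
Moving $\tau\in F$ to $\tau+e$, $e=\pm e_i$, multiplies $D(F)$ by the $\langle\cdot\rangle_F$-expectation of a positive function of two bond variables. Suppose the other triangles are at distance at least $R'$. Near $\tau$ the model is then gauge equivalent to the one with a single infinite path starting at $\tau$. So the factor is $\kappa(e)(1+O(e^{-cR'}))$ for some $\kappa(e)>0$. Moving back gives $\kappa(e)\kappa(-e)=1$, and $D(x)=D(-x)$ gives $\kappa(e)=\kappa(-e)$. Hence $\kappa(e)=1$. Summing the increments of $\log D(x)$ along arcs and rays yields $D(x)=M^2+O(e^{-c|x|})$ with $M>0$.

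For general $F$, move the triangles horizontally to the right, one after another, starting with the rightmost. Stop them so that the horizontal gaps between consecutive ones are alternately about $L$ and $L'\ge L$. After $j$ steps a triangle is at distance at least $(R^2+j^2)^{1/2}$ from those not yet moved, and it stays at least about $L$ to the left of those already moved. The total factor is therefore $1+O(e^{-cR}+e^{-cL})$. As $L'\to\infty$ the final value factors over the pairs, and as $L\to\infty$ each factor tends to $M^2$.
\end{proof}

\section{The reduction to two Ising models}\label{s.red}

Call the points of $2\Lambda$ \emph{hubs} and the other points of $\Lambda$ \emph{rim vertices}. The \emph{wheel} of a hub $h$ consists of the six edges at $h$ and the hexagon through its six neighbors. Every edge lies in exactly one wheel, and every rim vertex lies in exactly two.

Attach a variable $p_i$ to $h+e_i$ and a variable $q_i$ to $h-e_i$. Let $W(p,q)$ be the sum, over all sets of disjoint edges of the wheel which cover $h$, of the product of the edge weights and the variables of the covered rim vertices. We shall change basis at each rim vertex, a device familiar from vertex models \cite{KW,We}. Put $\omega=\ii\rho^{-1/2}$ and $\zeta=e^{\ii\pi/4}$. For $p,q\in\{\pm1\}^3$ define
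\begin{gather*}
\widehat W(p,q)=W(\omega p,\omega q)\prod_i p_i\zeta^{p_i-q_i},\\
\Pi=\prod_ip_iq_i,\qquad S_i=p_jq_l,\qquad T_i=q_jp_l .
\end{gather*}
The following lemma is proved in the Appendix.

\begin{lemma}\label{l.wheel}
Up to a nonzero constant factor,
\[
\widehat W(p,q)=\one_{\Pi=1}\,\exp\Big(-\sum_iJ_iS_i\Big)\exp\Big(-\sum_iJ_iT_i\Big).
\]
\end{lemma}

\begin{theorem}\label{t.main}
For all positive weights and all $v\ne0$, the limit $P(v)$ exists and is given by (\ref{main}).
\end{theorem}

\begin{proof}
There are four cosets of $2\Lambda$, so after a translation both monomers are rim vertices. Consider more generally a set $U$ of rim vertices. For a rim vertex $v=h+e_i=h'-e_i$ let $n,n'\in\{0,1\}$ record whether it is covered in the wheel of $h$ and of $h'$. A covering requires $n+n'=1$ if $v\notin U$, and $n=n'=0$ if $v\in U$. With $\Phi=p\,\zeta^{p-q}(\omega p)^n(\omega q)^{n'}$ and sums over $p,q=\pm1$, one checks that
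\[
\one_{n+n'=1}=\frac1{2\omega}\sum_{p,q}\one_{p=q}\,\Phi,\qquad
\one_{n=n'=0}=\frac1{2\omega}\sum_{p,q}\frac{\one_{p\ne q}+\ii p\,\one_{p=q}}{2\sqrt\rho}\,\Phi .
\]
Insert these identities at every rim vertex and sum over the edge sets in each wheel. Up to a factor independent of $U$ we obtain
\begin{equation}\label{ZU}
Z_N(U)=\sum_{(p_v,q_v)}\ \prod_h\widehat W_h\ \prod_{v\notin U}\one_{p_v=q_v}\ \prod_{u\in U}\frac{\one_{p_u\ne q_u}+\ii p_u\one_{p_u=q_u}}{2\sqrt\rho}.
\end{equation}
Here $p_v$ serves as $p_i$ for $h$, and $q_v$ serves as $q_i$ for $h'$. We call $v$ a \emph{defect} if $p_v\ne q_v$.

The rim vertex $v$ is the midpoint of an edge of the triangular lattice $2\Lambda$. This edge borders an up face and a down face, with centers $v+\delta_v$ and $v-\delta_v$, where $\delta_v=(e_j-e_l)/3$. The centers of the up faces form a translate of $2\Lambda$, and so do those of the down faces.

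Suppose first that there are no defects. The condition $\Pi=1$ at every hub says that
\[
p_v=q_v=\sigma_{v+\delta_v}\,\sigma'_{v-\delta_v}
\]
for spins $\sigma$ on the up faces and $\sigma'$ on the down faces. These spins are unique up to a common sign, and along each period of the torus they are both periodic or both antiperiodic. The variable $S_i$ belongs to a corner of a down face and is the product of two neighboring spins $\sigma$ differing by $2e_i$. Every bond of the $\sigma$-lattice arises exactly once in this way. The same holds for $T_i$ and $\sigma'$. By Lemma \ref{l.wheel}, in each of the four sectors we have two independent copies of our antiferromagnet.

Now let the set of defects be $F$. Multiplying the conditions $\Pi=1$ shows that $|F|$ is even. Join the points of $F$ in pairs along edges of $2\Lambda$, and reverse the variables on the half-edges of these paths. This is a bijection onto the configurations without defects, and it changes the signs of a finite set of the variables $S_i$. The three variables $S_i$ at a hub have product $\Pi$. The three at the corners of a down face have product $\prod p_vq_v$, taken over its sides. The sign changes therefore insert disorder variables into the $\sigma$-model at the triangles with centers $v-\delta_v$, $v\in F$. Likewise they insert disorder variables into the $\sigma'$-model at the centers $v+\delta_v$.

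It follows that $Z_N(U)/Z_N(\emptyset)$ is a convex combination, over the four sectors, of expectations of one local function. By Lemma \ref{l.mix} the four expectations have the same limit. For $U=\{u,u'\}$, the choice $F=U$ contributes $D(x)D(y)/4\rho$ and the choice $F=\emptyset$ contributes $\ii^2C(x)C(y)/4\rho$, where
\[
x=\tfrac12(u'-u+\delta_{u'}-\delta_u),\qquad y=\tfrac12(u'-u-\delta_{u'}+\delta_u).
\]
Finally, $x+y=u'-u$ and $x-y=\delta_{u'}-\delta_u\in\{0,\pm e_1,\pm e_2,\pm e_3\}$.
\end{proof}

\begin{theorem}\label{t.many}
The limit $P(U)$ exists for every even set $U$. For fixed $|U|$ and mutual distances at least $R$, it equals $(M^4/4\rho)^{|U|/2}+O(e^{-cR})$.
\end{theorem}

\begin{proof}
A monomer at a hub $h$ replaces $W$ by the generating polynomial $W^\circ$ of the sets of disjoint edges of the hexagon. This polynomial is even, and $\prod\zeta^{2(p_i-q_i)}=\Pi$. Hence its transform satisfies $\widehat W^\circ(-p,-q)=-\Pi\,\widehat W^\circ(p,q)$.

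The part of $\widehat W^\circ$ with $\Pi=1$ is thus $\widehat W$ times a local function which is odd under $\sigma\to-\sigma$. In the part with $\Pi=-1$ we reverse $p_1$. This gives a defect at $h+e_1$ and the weight $\widehat W$ times an even function of $(p,q)$, that is, a function of the bond variables $S_i,T_i$. So every monomer $u$ contributes, as in (\ref{ZU}), a defect times a local function $O_u$ of bond variables, plus an odd local function. The limit exists as before.

For large $R$ the expectations factor by Lemma \ref{l.mix}, and the odd functions have mean zero. Only the term with a defect at every monomer survives. By Lemma \ref{l.dis},
\[
P(U)=M^{2|U|}\prod_{u\in U}o_u+O(e^{-cR}),
\]
where $o_u$ is the mean of $O_u$ in the presence of a single defect. We have $o_u=1/(2\sqrt\rho)$ at rim vertices, and $o_u$ is the same at all hubs. A pair consisting of a hub and a distant rim vertex can be translated to a pair of rim vertices. Hence $o_u=1/(2\sqrt\rho)$ at hubs as well.
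\end{proof}

\section{The basic computations}\label{s.basic}

We first introduce the functions that will occur. Put $d=\lambda(\rho a_1-a_2a_3)$. From (\ref{sc}) one verifies
\begin{equation}\label{ids}
\begin{gathered}
c_1c_2c_3-s_1s_2s_3=\lambda\rho^2,\qquad s_1c_2c_3-c_1s_2s_3=d,\\
d^2-s_1^2=k^2,\qquad c_1^2-d^2=1-k^2=4\lambda^2\rho a_1a_2a_3 .
\end{gathered}
\end{equation}
Define
\[
\xi_1=-\frac{d+k}{1+c_1},\qquad \xi_2=-\frac{d-k}{1+c_1},
\]
with the sign of $k$ chosen so that $|\xi_1|\ge|\xi_2|$. Then $\xi_1\xi_2=(c_1-1)/(c_1+1)$ and $k=(\xi_2-\xi_1)/(1-\xi_1\xi_2)$. Since $|d|<c_1$, we have $|\xi_1+\xi_2|<1+\xi_1\xi_2$, so both numbers lie in the open unit disk. They are real with $|\xi_1|>|\xi_2|$ if $k^2>0$, and nonreal and conjugate if $k^2<0$.

Taking the principal branch of each $(1-\xi_jz^{\pm1})^{1/2}$, put
\begin{gather*}
\varphi_+(z)=\Big(\frac{1-\xi_1z}{1-\xi_2z}\Big)^{1/2},\quad
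\varphi_-(z)=\frac1{\varphi_+(1/z)},\quad \varphi=\varphi_+\varphi_-,\quad b=\frac{\varphi_+}{\varphi_-},\\
\nu(z)=\frac1{1-\xi_1\xi_2}\prod_{j=1,2}(1-\xi_jz)^{1/2}(1-\xi_j/z)^{1/2}.
\end{gather*}
Then $\varphi(1/z)=1/\varphi(z)$, $b(1/z)=b(z)$, $\nu>0$ on the unit circle $\T$, and
\begin{equation}\label{nuphi}
\nu\varphi^{\pm1}=c_1+\frac d2(z+z^{-1})\pm\frac k2(z-z^{-1}),\qquad
\frac{\xi_1b^{-1}-\xi_2b}{\xi_1-\xi_2}=\frac1\nu\quad(k\neq0).
\end{equation}
Finally let
\[
A=2\rho^2+a_1^2(z+z^{-1}),\qquad B=(a_2^2+a_3^2z)(a_2^2+a_3^2z^{-1}),\qquad \Delta=A^2-4B .
\]
Expanding shows that $\sqrt\Delta=2\nu/\lambda$. The function
\begin{equation}\label{w}
w(z)=\frac{\sqrt\Delta-A}{2(a_2^2+a_3^2z)}=-\frac{2(a_2^2+a_3^2z^{-1})}{A+\sqrt\Delta}
\end{equation}
is analytic near $\T$, and on $\T$ it satisfies $|w|^2=(A-\sqrt\Delta)/(A+\sqrt\Delta)<1$. We abbreviate $\frac1{2\pi\ii}\int_\T f(z)\,dz/z$ by $\oint f$.

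We use the transfer matrix in its standard fermionic form (see, e.g., \cite{Pa}). Consider the box of points $je_1+me_2$, $|j|,|m|\le N$, with free boundary conditions. On functions of the spins in a row let $Z_j$ be multiplication by $\sigma_j$ and let $X_j$ reverse $\sigma_j$. The transfer matrix is $V=V_1V_2$, where
\[
V_1=\exp\Big(-J_1\sum_j Z_jZ_{j+1}\Big),\qquad
V_2(\sigma',\sigma)=\exp\Big(-\sum_j(J_2\sigma_j\sigma'_j+J_3\sigma_j\sigma'_{j+1})\Big).
\]
The partition function is $\Omega^TV^{2N}V_1\Omega$, where $\Omega$ is the constant function. We write $O(m)$ for an operator inserted in this product immediately after the factor $V_1$ of row $m$, with higher rows standing to the left. Put
\[
\mu_j=\prod_{i\le j}X_i,\qquad \alpha_j=\mu_{j-1}Z_j,\qquad\beta_j=\mu_jZ_j .
\]
The $\alpha_j,\beta_j$ anticommute with one another, and
\[
\alpha_j^2=1,\qquad\beta_j^2=-1,\qquad X_j=\beta_j\alpha_j,\qquad Z_jZ_{j+1}=\alpha_{j+1}\beta_j .
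\]
The vector $\Omega$ is a Fock vacuum, as $(\alpha_j+\beta_j)\Omega=0$. Replacing the spins one at a time from the right shows that $V$ is a product of invertible factors $e^{-JZ_jZ_{j+1}}$ and $e^{-J_2}+e^{J_2}X_j$. Hence Wick's theorem holds for the $\alpha_j(m),\beta_j(m)$.

The operator $\mu_j(m)$ reverses the bonds from the sites $\le j$ of row $m$ to the row above. It is thus a disorder variable at the triangle above the bond $(j,j+1)$. After a gauge transformation, the expectation of an even product of fermions is that of a local function, and so it converges as $N\to\infty$. From now on $\langle\cdot\rangle$ denotes this limit. A two-point function has the form $\pm D(F)\langle\sigma\sigma\rangle_F$, and hence decays exponentially by Lemmas \ref{l.mix} and \ref{l.dis}.

Assume $k\ne0$. Choose a complex number $\theta$ with $\cosh2\theta=d/k$ and $\sinh2\theta=-s_1/k$, so that
\[
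\cosh^2\theta=\frac{\xi_1}{\xi_1-\xi_2},\qquad \sinh^2\theta=\frac{\xi_2}{\xi_1-\xi_2}.
\]
Put $\ha_j=\alpha_j\cosh\theta+\beta_j\sinh\theta$ and $\hb_j=\alpha_j\sinh\theta+\beta_j\cosh\theta$. These satisfy the same anticommutation relations as $\alpha_j,\beta_j$, and $X_j=\hb_j\ha_j$. Let $\Psi_j=(\ha_j,\hb_j)^T$.

\begin{proposition}\label{p.two}
For $k\ne0$ and $m\ge0$,
\[
\big\langle\Psi_j(m)\Psi_0(0)^T\big\rangle=\oint z^jw^m\begin{pmatrix}1&-\varphi^{-1}\\ \varphi&-1\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
For $V_1$ we have
\[
\alpha_jV_1=V_1(c_1\alpha_j-s_1\beta_{j-1}),\qquad \beta_jV_1=V_1(c_1\beta_j-s_1\alpha_{j+1}).
\]
Each of $\mu_jV_2\mu_j$ and $\mu_jV_2\mu_{j-1}$ differs from $V_2$ by the reversal of one bond, whence
\[
\mu_jV_2=c_3V_2\mu_j-s_3Z_{j+1}V_2\beta_j=c_2V_2\mu_{j-1}+s_2Z_jV_2\alpha_j .
\]
Put $Y_j=Z_{j+1}V_2\mu_j$. Multiplying by $Z_{j+1}$ or $Z_j$ on the left, or by $Z_j$ on the right, gives
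\begin{gather*}
\alpha_{j+1}V_2=c_3Y_j-s_3V_2\beta_j,\qquad -\beta_jV_2=c_2Y_{j-1}+s_2V_2\alpha_j,\\
s_2Y_{j-1}+s_3Y_j=V_2(c_3\beta_j-c_2\alpha_j).
\end{gather*}
Let $z$ stand for the shift $j\mapsto j+1$ and eliminate $Y$. Then $s_2+s_3z$ applied to $(\alpha,\beta)^T$ in row $m+1$ equals the matrix
\[
\begin{pmatrix}c_1&-s_1/z\\-s_1z&c_1\end{pmatrix}
\begin{pmatrix}-c_2c_3&1-s_2s_3/z\\1-s_2s_3z&-c_2c_3\end{pmatrix}
\]
applied to $(\alpha,\beta)^T$ in row $m$. By (\ref{ids}) this matrix is
\[
-\frac{\lambda A}2I+\Big(c_1+\frac d2(z+z^{-1})\Big)\begin{pmatrix}0&1\\1&0\end{pmatrix}
+\frac{z-z^{-1}}2\begin{pmatrix}s_1&-d\\d&-s_1\end{pmatrix}.
\]
Passing to $\Psi$ replaces the last matrix by $\big(\begin{smallmatrix}0&-k\\k&0\end{smallmatrix}\big)$ and leaves the others unchanged. By (\ref{nuphi}) the result is
\[
\cM=-\frac{\lambda A}2I+\nu\begin{pmatrix}0&\varphi^{-1}\\ \varphi&0\end{pmatrix}.
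\]

For $m\ge0$ let $G_m^+(z)=\sum_jz^{-j}\langle\Psi_j(m)\Psi_0(0)^T\rangle$. For $m\le0$ define $G^-_m$ in the same way, with the two operators in each entry in the opposite order. Both sequences are bounded on $\T$ and satisfy $(s_2+s_3z)G_{m+1}=\cM G_m$. The anticommutation relations give $G_0^++G_0^-=\operatorname{diag}(2,-2)$.

For $z\in\T$ with $s_2+s_3z\ne0$, the matrix $\cM/(s_2+s_3z)$ has the eigenvector $(1,\varphi)^T$ with eigenvalue $w$. It has the eigenvector $(1,-\varphi)^T$ with an eigenvalue of modulus $1/|w|>1$. Boundedness forces the columns of $G_0^+$ to be multiples of the first vector and those of $G_0^-$ to be multiples of the second. This determines $G_0^+$, and $G_m^+=w^mG_0^+$.
\end{proof}

\section{Determinant identities}\label{s.det}

We now evaluate $C$ and $D$ by attaching a long horizontal string to each of the two points, as Wu, McCoy, Tracy and Barouch did for the square lattice \cite{WMTB}. Expansions of this kind are well known for ferromagnets \cite{WMTB,Pa,IL}. Along a row the formula for $D$ is an instance of the Borodin-Okounkov-Case-Geronimo identity \cite{BO,GC}, and row correlations of the triangular antiferromagnet were studied by Stephenson \cite{St}. We give a proof because we need all positions in a frustrated model, with $k$ possibly imaginary.

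Let $x=ne_1+me_2$, where either $m\ge1$, or $m=0$ and $n\ge0$. Since $C$ and $D$ are even, this is no restriction. Put $E_x=z^{n+1}w^m$ and define an operator on $L^2(\T)$ by
\[
(K_xf)(z)=\frac1{2\pi\ii}\int_\T\frac{b(z)-b(z')}{1-zz'}\,\frac{E_x(z')}{b(z')}\,f(z')\,\frac{dz'}{z'} .
\]
Because $b(1/z)=b(z)$, the kernel is analytic, and $K_x$ is trace class. It is an antisymmetric kernel times a multiplication operator, so $\det(I+\varepsilon K_x)$ is even in $\varepsilon$. We also put
\[
[f]_x=\oint\frac{E_x}{b}\,f\cdot(I+K_x^2)^{-1}f,\qquad \Gamma(x)=\oint\frac{z^nw^m}\nu .
\]

\begin{theorem}\label{t.det}
We have $M^2=(1-k^2)^{1/4}$. If $k\neq0$, then
\[
D(x)=M^2\det(I+\ii K_x),\qquad C(x+e_1)=D(x)\,\frac{\xi_1[1]_x-\xi_2[b]_x}{\xi_1-\xi_2}.
\]
If $k=0$, then $D(x)=1$ and $C(x+e_1)=\Gamma(x+e_1)$.
\end{theorem}

By (\ref{ids}) we have $\sqrt{1-k^2}/4\rho=P_\infty$, so this theorem and Theorem \ref{t.many} prove (\ref{limit}).

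\begin{proof}
Let $k\ne0$. Write $T(\phi)=(\phi_{j-j'})_{j,j'\ge0}$ for the Toeplitz operator with symbol $\phi$, and $T_L(\phi)$ for its $L\times L$ section. By Wick's theorem and Proposition \ref{p.two},
\[
D(Le_1)=\langle X_1\cdots X_L\rangle=\det T_L(\varphi).
\]
The strong Szeg\H o theorem gives
\[
M^2=\exp\Big(-\frac14\sum_{j\ge1}\frac{(\xi_1^j-\xi_2^j)^2}j\Big)
=\Big(\frac{(1-\xi_1^2)(1-\xi_2^2)}{(1-\xi_1\xi_2)^2}\Big)^{1/4}=(1-k^2)^{1/4}.
\]

Next consider
\[
\Xi_L=\big\langle (X_{n+L}\cdots X_{n+1})(m)\,(X_0\cdots X_{1-L})(0)\big\rangle .
\]
This is the correlation of four disorder variables. Two of them stay at displacement $x$, while the other two recede in opposite directions, and the path joining the latter can be moved away as well. Lemmas \ref{l.mix} and \ref{l.dis} give $\Xi_L\to M^2D(x)$.

On the other hand, writing $X_j=\hb_j\ha_j$, we have $\Xi_L=\Pf\cA_L$, where $\cA_L$ is the antisymmetric matrix of two-point functions. Number the upper sites $n+1+j$ and the lower sites $-j$, $j\ge0$, and list the $\hb$-components first. Then $\cA_L$ is a finite section of
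\[
\begin{pmatrix}\cU&H\\-H^T&\cL\end{pmatrix},\quad
\cU=\begin{pmatrix}0&T(\varphi^{-1})\\-T(\varphi^{-1})^T&0\end{pmatrix},\quad
\cL=\begin{pmatrix}0&T(\varphi)\\-T(\varphi)^T&0\end{pmatrix}.
\]
Here $H$ is the trace class Hankel operator
\[
H=\oint E_x\,\mathbf f\,\mathbf g^T,\qquad
\mathbf f(z)=(\varphi z^j,\ z^j)_{j\ge0},\qquad \mathbf g(z)=(-\varphi^{-1}z^j,\ z^j)_{j\ge0}.
\]
We take the contour slightly inside $\T$, so that all sums converge. By analyticity this does not change $\det(I+\ii K_x)$ or $[f]_x$.

Since $T(\varphi^{-1})^{-1}=T(\varphi_+)T(\varphi_-)$, we have
\begin{equation}\label{gen}
\sum_{j,j'}z^j\,\big(T(\varphi^{-1})^{-1}\big)_{jj'}\,z'^{j'}=\frac{\varphi_+(z)}{\varphi_+(z')(1-zz')},
\end{equation}
and the same holds for $T(\varphi)$ with $1/\varphi_+$ in place of $\varphi_+$. Consequently
\begin{equation}\label{kern}
\begin{aligned}
\mathbf f(z)^T\cU^{-1}\mathbf f(z')&=\varphi_-(z)\varphi_-(z')\,\frac{b(z)-b(z')}{1-zz'},\\
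\mathbf g(z)^T\cL^{-1}\mathbf g(z')&=\frac1{\varphi_+(z)\varphi_+(z')}\,\frac{b(z)-b(z')}{1-zz'}.
\end{aligned}
\end{equation}

For a smooth nonvanishing scalar symbol with winding number zero, the inverses of the finite sections converge strongly to the inverse of the Toeplitz operator \cite{BS}. Replace $H$ by $\varepsilon H$. Taking a Schur complement and using (\ref{kern}), we find
\[
\Big(\frac{\Pf\cA_L}{(\det T_L(\varphi))^2}\Big)^2\longrightarrow
\det(I+\varepsilon^2\cL^{-1}H^T\cU^{-1}H)=\det(I+\varepsilon^2K_x^2)=\det(I+\ii\varepsilon K_x)^2,
\]
locally uniformly in $\varepsilon\in\mathbb C$. The quotient in parentheses is a polynomial equal to $1$ at $\varepsilon=0$. By Montel's theorem it converges to $\det(I+\ii\varepsilon K_x)$. For $\varepsilon=1$ this proves the formula for $D(x)$. Since $D(x)>0$, it also shows that $I+K_x^2$ is invertible.

Now replace $X_{n+1}(m)$ by $\beta_{n+1}(m)$ and $X_0(0)$ by $\alpha_0(0)$ in $\Xi_L$. The result is
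\[
\Xi_L'=\big\langle(\mu_{n+L}Z_{n+1})(m)\,(Z_0\mu_{-L})(0)\big\rangle .
\]
The path joining the two disorder variables passes above both spins, so it can be moved far away without a change of sign. Hence $\Xi_L'\to M^2C(x+e_1)$.

We have $\beta=\hb\cosh\theta-\ha\sinh\theta$ and $\alpha=\ha\cosh\theta-\hb\sinh\theta$. Thus $\Xi'_L$ is a combination of four Pfaffian minors of $\cA_L$. In the order in which the operators are written, the $\hb$'s occupy the odd positions and the $\ha$'s the even ones. Deleting the positions $j<j'$ multiplies the Pfaffian by $(-1)^{j+j'}(\cA_L^{-1})_{jj'}$. Letting $L\to\infty$, we obtain
\[
\frac{C(x+e_1)}{D(x)}=\mathbf u^T\cU^{-1}H(\cL+H^T\cU^{-1}H)^{-1}\mathbf v ,
\]
where $\mathbf u$ and $\mathbf v$ are supported at $j=0$ and have the components $(\sinh\theta,\cosh\theta)$ and $(\cosh\theta,\sinh\theta)$, respectively. Put $f_\pm=\cosh\theta\pm b\sinh\theta$. Setting one variable equal to zero in (\ref{gen}) gives $\mathbf u^T\cU^{-1}\mathbf f=\varphi_-f_-$ and $\mathbf g^T\cL^{-1}\mathbf v=f_+/\varphi_+$. With (\ref{kern}) this yields
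\[
\frac{C(x+e_1)}{D(x)}=\oint\frac{E_x}b\,f_-\cdot(I+K_x^2)^{-1}f_+ .
\]
The right side is a symmetric bilinear form in $f_-$ and $f_+$, so it equals $\cosh^2\theta\,[1]_x-\sinh^2\theta\,[b]_x$, as claimed.

Finally, $K_x=O(k)$ as $k\to0$. By (\ref{nuphi}) the last expression is then $\Gamma(x+e_1)+O(k)$. The case $k=0$ follows by continuity in the weights.
\end{proof}

\section{The asymptotics for fixed weights}\label{s.fixed}

By Heron's formula, $k^2<0$ exactly when $1/a_1,1/a_2,1/a_3$ satisfy the strict triangle inequalities, and $k=0$ exactly when one of them is the sum of the other two. For the weights $(1,1,t)$ these cases are $t>1/2$ and $t=1/2$.

If $k=0$, Theorems \ref{t.main} and \ref{t.det} give
\[
P(x+y)=\frac{1-\Gamma(x)\Gamma(y)}{4\rho},
\]
and $\Gamma$ is the integral of a rational function. For the weights $(1,1,1/2)$ we have $\rho=3/2$, $\xi_1=\xi_2=\sqrt3-2$ and $w=-1/(4+z)$. The residue at $\xi_1$ gives $\Gamma(ne_1+me_2)=(\sqrt3-2)^{n+m}$ for $n,m\ge0$. This proves (\ref{half}). In the rest of the section we assume $k\ne0$.

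\begin{lemma}\label{l.w}
The function $w$ is analytic in the annulus $|\xi_1|<|z|<|\xi_1|^{-1}$ and has no poles on its boundary. Moreover, $w(\xi_1)\ne0$.
\end{lemma}

\begin{proof}
By (\ref{w}) the only possible pole is $z_0=-a_2^2/a_3^2$. Suppose it lies in the closed annulus. Both $A$ and $B$ are increasing linear functions of $Y=z+z^{-1}$. The function $B$ vanishes at $Y_0=z_0+z_0^{-1}\le-2$, and $A>0$ at $Y=-2$.

If $A$ vanished at a point of $[Y_0,-2)$, then $\Delta=A^2-4B$ would be negative just to the right of that point. This is impossible, because $\Delta$ has no zeros in the open annulus. Hence $A(z_0)>0$ and $\sqrt\Delta=A$ at $z_0$, and the singularity is removable. Finally, $w(\xi_1)=0$ would force $A(\xi_1)=B(\xi_1)=0$, which has just been excluded.
\end{proof}

Put $\Theta(x)=\frac12\operatorname{trace}K_x^2$. The next statement is uniform in the direction of $x$.

\begin{proposition}\label{p.exp}
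Fix $r$ with $|\xi_1|<r<|\xi_1|^{-1}$. For $x\neq0$ as in Section \ref{s.det} let $\varepsilon_x=\max_{|z|=r}|z^nw^m|$. If $x,y$ are as in (\ref{main}) and $\varepsilon=\max(\varepsilon_x,\varepsilon_y)\to0$, then
\[
P(x+y)/P_\infty=1+\Theta(x)+\Theta(y)-\Gamma(x)\Gamma(y)+O(\varepsilon^4).
\]
\end{proposition}

\begin{proof}
Move the contour to $|z|=r$. There $K_x$ has trace norm $O(\varepsilon_x)$. Theorem \ref{t.det} and (\ref{nuphi}) give $D(x)=M^2(1+\Theta(x)+O(\varepsilon_x^4))$ and $C(x)=M^2(\Gamma(x)+O(\varepsilon_x^3))$. Insert these in (\ref{main}).
\end{proof}

For $x=ne_1+me_2$ with $n\geq1$ define
\[
h(x)=\frac{\gamma\,\xi_1^n\,w(\xi_1)^m}{\sqrt{\pi n}},\qquad
\gamma=\Big(\frac{1-\xi_1\xi_2}{(1-\xi_1^2)(1-\xi_2/\xi_1)}\Big)^{1/2}.
\]
By Lemma \ref{l.w} this is never zero. Relabeling the directions reduces any separation along a lattice direction, with a bounded offset, to the following case.

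\begin{theorem}\label{t.row}
Let $v=ne_1+me_2$ with $m\ge0$ fixed and $n\to\infty$. Put $x=\lfloor n/2\rfloor e_1+\lfloor m/2\rfloor e_2$ and $y=v-x$. Then, with an error $O(|\xi_1|^nn^{-2})$,
\[
\frac{P(v)}{P_\infty}-1=
\begin{cases}
-h(x)h(y)&\text{if }k^2>0,\\[1ex]
k^2\big(|h(x)|^2+|h(y)|^2\big)-4\re h(x)\,\re h(y)&\text{if }k^2<0 .
\end{cases}
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{p.exp} with $r$ close to $|\xi_1|$, so that its error term is negligible. It remains to estimate $\Gamma$ and $\Theta$ at a point $x=ne_1+me_2$ with $m$ fixed. Expanding $(1-zz')^{-2}$ on a circle inside $\T$ gives
\begin{equation}\label{Theta}
\Theta(x)=-\sum_{p\ge1}p\,\Big(\oint z^{n+p}w^mb\ \oint z^{n+p}w^mb^{-1}-\Big(\oint z^{n+p}w^m\Big)^2\Big).
\end{equation}
We use Darboux's method. On $|z|=|\xi_1|$ the integrands are singular only at those $\xi_j$ which lie on this circle. Near such a point they have convergent expansions in powers of $(1-\xi_j/z)^{1/2}$. The term $(1-\xi_j/z)^{-1/2}$ contributes $\xi_j^n(\pi n)^{-1/2}(1+O(n^{-1}))$, and the remaining terms contribute $O(|\xi_1|^nn^{-3/2})$.

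Let $k^2>0$. Then $\Gamma(x)=h(x)+O(|\xi_1|^nn^{-3/2})$. Both $w^mb$ and $w^m$ are bounded at $\xi_1$, so (\ref{Theta}) is $O(|\xi_1|^{2n}n^{-2})$.

Let $k^2<0$. Then $\Gamma(x)=h(x)+\overline{h(x)}+O(|\xi_1|^nn^{-3/2})$. The function $b^{-1}$ is unbounded only at $\xi_1$, where $\nu/b=1-\xi_2/\xi_1$. The function $b$ is unbounded only at $\xi_2$, where $\nu b=1-\xi_1/\xi_2$. Hence, up to $O(|\xi_1|^{2n}n^{-2})$,
\[
\Theta(x)=-|h(x)|^2\Big(1-\frac{\xi_1}{\xi_2}\Big)\Big(1-\frac{\xi_2}{\xi_1}\Big)\sum_{p\ge1}p(\xi_1\xi_2)^p=k^2|h(x)|^2 .\qedhere
\]
\end{proof}

For the isotropic lattice $k^2=-(2-\sqrt3)^2$, and we may take $\xi_1+\xi_1^{-1}=-4+2\sqrt3\,\ii$. With $\eta$ and $\vartheta$ as in the introduction,
\[
\xi_1=-e^{-\eta+\ii\vartheta},\qquad w(\xi_1)=-\ii e^{(\eta-\ii\vartheta)/2},\qquad
P_\infty\gamma^2=\frac{e^{-\ii\pi/4}}{8\sqrt3\,\sin\vartheta}.
\]
Moreover, $2\cosh(\eta/2)=\sqrt3+1$ and $2\sin(\vartheta/2)=\sqrt3-1$. Substituting in Theorem \ref{t.row} with $m=1$ gives (\ref{iso}).

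As a check, we compare the main term of (\ref{iso}) with the values of $P^{(mm)}(n)-P_\infty$ obtained from Table III of \cite{FMS}:
\[
\begin{array}{c|ccc}
n&11&12&13\\ \hline
\text{formula (\ref{iso})}&3.16\cdot10^{-10}&-4.07\cdot10^{-11}&9.88\cdot10^{-12}\\
\text{\cite{FMS}}&3.30\cdot10^{-10}&-4.21\cdot10^{-11}&9.78\cdot10^{-12}
\end{array}
\]
The rate $\eta$ and the frequency $\vartheta$ agree with the limits as $t\to1$ in \cite{BB}. The limiting amplitudes listed in the arXiv version of that paper differ from ours; they would give a correction of constant sign.

\section{The asymptotics near the square lattice}\label{s.scal}

We now fix $a_1,a_2$ and let $a_3=t\to0$. For $s>0$ let $\tau_0(s)$ and $\tau_1(s)$ be the sums over even and over odd $p\ge0$, respectively, of
\[
\frac1{p!}\int_{\mathbb R^p}\prod_{j<j'}\tanh^2\frac{u_j-u_{j'}}2\ \prod_{j=1}^pe^{-s\cosh u_j}\frac{du_j}{2\pi}.
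\]
These are the Ising scaling functions. It is known \cite{WMTB,MTW} (see also \cite{BaBe}) that
\[
\tau_0=e^{\chi/2}\cosh\frac\psi2,\quad \tau_1=e^{\chi/2}\sinh\frac\psi2,\quad
\chi(s)=\frac12\int_s^\infty\big(\sinh^2\psi(r)-\psi'(r)^2\big)\,r\,dr .
\]
Here $\psi$ is the solution of $\psi''+\psi'/s=\frac12\sinh2\psi$ with $\psi(s)\sim\frac2\pi K_0(s)$ as $s\to\infty$, and $K_0$ is the modified Bessel function. This equation is a form of Painlev\'e III.

\begin{theorem}\label{t.scal}
Let $t\to0$, and let $v=ne_1+me_2$ vary so that the parity of $n+m$ is fixed and $t\,(n^2/a_1^2+m^2/a_2^2)^{1/2}\to s\in(0,\infty)$. Then
\[
\frac{P(v)}{P_\infty}\longrightarrow
\begin{cases}e^{\chi(s)}&\text{if $n+m$ is even},\\ e^{\chi(s)}\cosh\psi(s)&\text{if $n+m$ is odd}.\end{cases}
\]
\end{theorem}

\begin{proof}
The claimed limit is $\tau_0^2-(-1)^{n+m}\tau_1^2$. By (\ref{main}) it suffices to prove
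\[
D(x)/M^2\to\tau_0(s),\qquad (-1)^{n+m+1}C(x+e_1)/M^2\to\tau_1(s)
\]
for $x=ne_1+me_2$ with $2tn/a_1\to s\sin\phi$ and $2tm/a_2\to s\cos\phi$. Replacing $x$ by $-x$ or interchanging the first two directions, we may assume $|\phi|<\pi/2$.

As $t\to0$ we have $\lambda\to1/(a_1a_2)$ and $\xi_1\to-1$, while $\xi_2$ has a limit in $(-1,0)$. Parametrize $\T$ by $z=-\exp\big(2\ii ta_1^{-1}\sinh u\big)$. On $\T$,
\[
\Delta=16a_2^2t^2+4\big(a_1^2a_2^2+(a_1^2-a_2^2)t^2\big)|1+z|^2+a_1^4|1+z|^4 .
\]
Thus $\sqrt\Delta$, $\nu$ and $b=(1-\xi_1\xi_2)\nu/|1-\xi_2z|^2$ are comparable to $t\cosh u$, uniformly on $\T$. For fixed $u$,
\[
\nu\sim\frac{2t}{a_1}\cosh u,\qquad b\sim\mathrm{const}\cdot t\cosh u,\qquad w=-1+\frac{2t}{a_2}\cosh u+o(t).
\]
Hence $(-1)^{n+m+1}E_x\to\mathsf e(u):=\exp(-s\cosh(u-\ii\phi))$. In the variable $u$, the kernel of $(-1)^{n+m+1}K_x$ tends pointwise to $\ii$ times
\[
\mathsf K(u,u')=\frac1{2\pi}\tanh\frac{u-u'}2\ \mathsf e(u').
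\]

The convergence is dominated. Indeed, $b=|1-\xi_1z|/|1-\xi_2z|$ is Lipschitz on $\T$ uniformly in $t$, so $(b(z)-b(z'))/(1-zz')$ is uniformly bounded. Also $|dz|/b=O(du)$, and $|w|^2\le1-\sqrt\Delta/A$ gives $|E_x|\le e^{-c\cosh u}$. So the Fredholm series converge term by term, by Hadamard's inequality, and the operators converge in the Hilbert-Schmidt norm on $L^2(\mathbb R,e^{-c\cosh u}du)$. In particular, $D(x)/M^2\to\det(I+\mathsf K)$.

By Cauchy's determinant formula,
\[
\det\Big(1+\tanh\frac{u_j-u_{j'}}2\Big)_{j,j'=1}^p=\prod_{j<j'}\tanh^2\frac{u_j-u_{j'}}2 .
\]
By antisymmetry, omitting the $1$ leaves this determinant unchanged for even $p$ and makes it zero for odd $p$. Shifting all the $u_j$ simultaneously by $\ii\phi$ removes $\phi$ from the integrals. Therefore $\det(I+\mathsf K)=\tau_0>0$, and the rank one perturbation of $\mathsf K$ by the kernel $\mathsf e(u')/2\pi$ has Fredholm determinant $\tau_0+\tau_1$. It follows that
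\[
\frac{\tau_1}{\tau_0}=\int\mathsf e\cdot(I+\mathsf K)^{-1}1\,\frac{du}{2\pi}=\int\mathsf e\cdot(I-\mathsf K^2)^{-1}1\,\frac{du}{2\pi},
\]
where the second equality again uses antisymmetry.

Finally $[b]_x\to0$. By (\ref{nuphi}), the measure $\xi_1(\xi_1-\xi_2)^{-1}b^{-1}\,dz/(\ii z)$ tends to $du$. Theorem \ref{t.det} now gives $(-1)^{n+m+1}C(x+e_1)/D(x)\to\tau_1/\tau_0$.
\end{proof}

\section*{Appendix A: The identity for a wheel}

We prove Lemma \ref{l.wheel}. The rim vertices carry, in cyclic order, the variables $p_1,q_3,p_2,q_1,p_3,q_2$. The spokes to $p_i$ and $q_i$ have weight $a_i$, and so do the rim edges $p_jq_l$ and $q_jp_l$. Listing the edge sets with one spoke and zero, one or two rim edges gives $W=W_1+W_3+W_5$, where
\begin{align*}
W_1&=\sum_ia_i(p_i+q_i),\\
W_3&=\sum_i\Big((a_j^2+a_l^2)(q_ip_jp_l+p_iq_jq_l)+a_ja_l(p_i+q_i)(p_jq_j+p_lq_l)\Big),\\
W_5&=\rho^2\sum_ia_i(p_i+q_i)p_jq_jp_lq_l .
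\end{align*}
In $W_5$ the three edge sets which miss a given vertex $h\pm e_i$ have the weights $a_i^3$, $a_ia_j^2$ and $a_ia_l^2$. This is how $\rho$ enters.

For $p,q\in\{\pm1\}^3$ we get
\[
W(\omega p,\omega q)=-\frac\omega\rho(1+\Pi)\sum_i\Big((a_j^2+a_l^2)q_ip_jp_l+a_ja_l(p_i+q_i)p_jq_j-\rho a_i(p_i+q_i)\Big).
\]
This vanishes for $\Pi=-1$. Let $\Pi=1$. Then $S_1S_2S_3=T_1T_2T_3=1$ and $p_iq_i=S_iT_i$. Multiplying by $p_1p_2p_3$, we find $\widehat W=-(2\omega/\rho)\,\epsilon\,G$, where $\epsilon=\prod\zeta^{p_i-q_i}$ and
\[
G=\sum_i\Big((a_j^2+a_l^2)S_iT_i+a_ja_l(S_i+T_i)-\rho a_i(S_jT_l+S_lT_j)\Big).
\]
If $S=T$, then $p=q$ and $\epsilon=1$. Otherwise $S_i=T_i$ for exactly one $i$, and then $\epsilon=\ii^{p_j+p_l}=p_jq_l=S_i$.

Say that $S$ is in state $0$ if $S=(1,1,1)$, and in state $i$ if $S_i=1$ and $S_j=S_l=-1$. Define the positive numbers
\[
g_0=a_1+a_2+a_3-\rho,\qquad g_i=\rho+a_j+a_l-a_i .
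\]
Both $G$ and $\epsilon$ are symmetric in $S$ and $T$, so there are four cases:
\[
\begin{array}{c|c|l}
\text{states of }S,T&\epsilon&\qquad G\\ \hline
0,\,0&1&g_0^2\\
i,\,i&1&g_i^2\\
0,\,i&1&2(\rho a_i+a_ja_l-a_i^2)=g_0g_i\\
j,\,l&-1&-2(\rho a_i+a_ja_l+a_i^2)=-g_jg_l
\end{array}
\]
In every case $\epsilon G=g_Sg_T$. By the last two rows and (\ref{sc}),
\[
\frac{g_jg_l}{g_0g_i}=\frac{c_i+s_i}{c_i-s_i}=e^{4J_i}.
\]
These three relations say that $g_S$ is a constant multiple of $\exp(-\sum_iJ_iS_i)$, which completes the proof. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{AP} H. Au-Yang and J.H.H. Perk, Ising correlations at the critical temperature, \emph{Phys. Lett. A} \textbf{104} (1984), 131--134.
\bibitem{BaBe} O. Babelon and D. Bernard, From form factors to correlation functions: the Ising model, \emph{Phys. Lett. B} \textbf{288} (1992), 113--120.
\bibitem{BB} E. Basor and P. Bleher, Exact solution of the classical dimer model on a triangular lattice: monomer-monomer correlations, \emph{Comm. Math. Phys.} \textbf{356} (2017), 397--425; arXiv:1610.08021.
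\bibitem{BE} E.L. Basor and T. Ehrhardt, Asymptotics of block Toeplitz determinants and the classical dimer model, \emph{Comm. Math. Phys.} \textbf{274} (2007), 427--455.
\bibitem{BO} A. Borodin and A. Okounkov, A Fredholm determinant formula for Toeplitz determinants, \emph{Integral Equations Operator Theory} \textbf{37} (2000), 386--396.
\bibitem{BS} A. B\"ottcher and B. Silbermann, \emph{Analysis of Toeplitz Operators}, Springer, 1990.
\bibitem{CD} D. Cimasoni and H. Duminil-Copin, The critical temperature for the Ising model on planar doubly periodic graphs, \emph{Electron. J. Probab.} \textbf{18} (2013), no. 44.
\bibitem{Du} J. Dub\'edat, Exact bosonization of the Ising model, arXiv:1112.4399.
\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion, Sharp phase transition for the random-cluster and Potts models via decision trees, \emph{Ann. of Math.} \textbf{189} (2019), 75--99.
\bibitem{FMS} P. Fendley, R. Moessner and S.L. Sondhi, Classical dimers on the triangular lattice, \emph{Phys. Rev. B} \textbf{66} (2002), 214513.
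\bibitem{FS} M.E. Fisher and J. Stephenson, Statistical mechanics of dimers on a plane lattice II, \emph{Phys. Rev.} \textbf{132} (1963), 1411--1431.
\bibitem{GC} J.S. Geronimo and K.M. Case, Scattering theory and polynomials orthogonal on the unit circle, \emph{J. Math. Phys.} \textbf{20} (1979), 299--310.
\bibitem{Ho} R.M.F. Houtappel, Order-disorder in hexagonal lattices, \emph{Physica} \textbf{16} (1950), 425--455.
\bibitem{IL} N. Iorgov and O. Lisovyy, Finite-lattice form factors in free-fermion models, \emph{J. Stat. Mech.} (2011), P04011.
\bibitem{KC} L.P. Kadanoff and H. Ceva, Determination of an operator algebra for the two-dimensional Ising model, \emph{Phys. Rev. B} \textbf{3} (1971), 3918--3939.
\bibitem{KW} L.P. Kadanoff and F.J. Wegner, Some critical properties of the eight-vertex model, \emph{Phys. Rev. B} \textbf{4} (1971), 3989--3993.
\bibitem{MTW} B.M. McCoy, C.A. Tracy and T.T. Wu, Painlev\'e functions of the third kind, \emph{J. Math. Phys.} \textbf{18} (1977), 1058--1092.
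\bibitem{Ne} C.M. Newman, Disordered Ising systems and random cluster representations, in \emph{Probability and Phase Transition}, Kluwer, 1994, 247--260.
\bibitem{Pa} J. Palmer, \emph{Planar Ising Correlations}, Birkh\"auser, 2007.
\bibitem{St} J. Stephenson, Ising-model spin correlations on the triangular lattice IV, \emph{J. Math. Phys.} \textbf{11} (1970), 420--431.
\bibitem{We} F.J. Wegner, A transformation including the weak-graph theorem and the duality transformation, \emph{Physica} \textbf{68} (1973), 570--578.
\bibitem{WMTB} T.T. Wu, B.M. McCoy, C.A. Tracy and E. Barouch, Spin-spin correlation functions for the two-dimensional Ising model: exact theory in the scaling region, \emph{Phys. Rev. B} \textbf{13} (1976), 316--374.
\end{thebibliography}

\end{document}
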